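\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\Large Dynamic Facility Location via a Grace Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{dynamic facility location problem} of Eisenstat, Mathieu, and Schabanel, the metric varies over time and a client pays a fee whenever it moves to another facility. An, Norouzi-Fard, and Svensson gave a randomized $14$-approximation algorithm for this problem. Their proof preprocesses an LP solution twice and then counts, for every length, the random paths along which clients are connected.

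We give a short, self-contained proof of their theorem, with $14/3$ in place of $14$. As in their algorithm, a client may copy the decision of a randomly chosen leader. We allow this only once a \emph{grace period} has passed since the leader was served. Each client then has at most $1/7$ of a direct follower in expectation, whatever happened before it was served. This one estimate bounds both the connection cost and the switching cost, with no preprocessing and no counting of paths. One more paragraph shows that the same algorithm is a $3$-approximation.
\end{abstract}

\section{Introduction}

The \emph{facility location problem} asks which facilities to open, and which open facility should serve each client, so that the opening costs plus the client--facility distances are as small as possible. Eisenstat, Mathieu, and Schabanel~\cite{EMS} introduced a \emph{dynamic} version as a way of tracking groups in an evolving network. Here each of $T$ time steps has its own metric, an open facility is paid for at every step, and each reassignment of a client between consecutive steps incurs a \emph{switching cost}. They gave a logarithmic approximation algorithm and asked whether a constant ratio is possible.

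An, Norouzi-Fard, and Svensson~\cite{ANS} answered this question with a $14$-approximation algorithm. The classic LP-rounding algorithms are hard to use here, because a small change of the input can rearrange their clusters. The algorithm of~\cite{ANS} instead lets each client point to a random facility in its fractional support, lets each facility point back to a random client, and connects clients by following these pointers. Its analysis estimates the probability of every possible initial segment of such a path, and sums the estimates over all segments that end in a given edge. It also needs two transformations of the LP solution: one makes each client's fractional assignment piecewise constant in time, and the other splits facilities into copies.

In this paper, we show that a small change to the algorithm makes all of these steps unnecessary. The resulting proof uses only elementary probability and the solvability of linear programs, and it gives the ratio $14/3$ (Theorem~\ref{thm:main}). Appendix~\ref{ap:three}, which the theorem does not need, lowers the ratio to $3$.

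\paragraph{Related work.}
The closest work is~\cite{ANS}, and we know of no later simplification or improvement of its theorem. We take two ideas from it: a client may defer to a random client of the facility it has sampled, and all time steps share the same random choices. Those choices are made in~\cite{ANS} with exponential clocks, following Buchbinder, Naor, and Schwartz~\cite{BNS}. We make them with two other standard devices. Facilities are sampled by the rounding procedure of Kleinberg and Tardos~\cite{KT}, and leaders by Broder's min-wise sampling~\cite{Bro}. What we add is the grace period and the analysis that it permits.

For a single time step, constant ratios go back to Shmoys, Tardos, and Aardal~\cite{STA}. Li~\cite{Li} obtained $1.488$, and a recent preprint of Hajiaghayi, Mahdian, and Mirrokni~\cite{HMM}, building on new rounding algorithms for $k$-median, reaches the hardness threshold $1.463\ldots$ of Guha and Khuller~\cite{GK}. The name ``dynamic facility location'' is also used for a different problem, in which clients are inserted and deleted; see, e.g.,~\cite{GKLX}.

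\paragraph{Overview of our approach.}
Let $m$ be the number of facilities. The rounding proceeds in rounds. Each round samples a facility, calls some of the clients that use it fractionally, and names a random called client as the leader. Any given client is called with probability $1/m$ per round, and it is served at its first call. At that moment it either connects to the sampled facility or \emph{follows} the leader to the leader's facility.

The rule of~\cite{ANS} essentially amounts to following whenever the leader was served in an earlier round. By symmetry, each client leads exactly one client in expectation. This bound of one just fails to give a convergent sum over followers, followers of followers, and so on, and the analysis in~\cite{ANS} therefore examines whole paths.

Our rule is to follow only if the leader was served more than $2m$ rounds ago. This costs a factor of $3$ in the opening cost. In return, a follower must have missed $2m$ consecutive rounds \emph{after} its leader's facility was decided, which has probability below $1/7$. So if followers inherit some cost from their leaders, then the inherited part is at most $1/7$ of the total in expectation. We apply this twice: once to the distance from a client to its facility, and once to a disagreement between two consecutive time steps.

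\medskip
One feature of~\cite{ANS} is lost. For a single time step their rounding is Lagrangian-preserving, that is, it loses nothing in the opening cost, and we do not prove this for ours. It would be interesting to recover that property with an equally short argument, and to learn how close the dynamic ratio can come to the static one.

\section{Preliminaries}

\subsection{Facility Location in Evolving Metrics}

\paragraph{Problem definition.}
An instance consists of a set $F$ of $m$ facilities with opening costs $f_i\ge0$, a set $C$ of clients, a switching cost $g\ge0$, and metrics $d_1,\dots,d_T$ on $F\cup C$. A solution chooses open facilities $A_t\subseteq F$ and an assignment $\phi_t\colon C\to A_t$ for every $t$. Its cost is
\[
\sum_{t=1}^T\sum_{i\in A_t}f_i+\sum_{t=1}^T\sum_{j\in C}d_t(\phi_t(j),j)+g\sum_{t=1}^{T-1}\bigl|\{j\in C:\phi_t(j)\ne\phi_{t+1}(j)\}\bigr|.
\]

\paragraph{Linear programming relaxation.}
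We use the relaxation of~\cite{EMS}, in which the variables $z^t$ are present for $t<T$:
\begin{align*}
\text{minimize }\ &\sum_{t,i}f_i\,y^t_i+\sum_{t,i,j}d_t(i,j)\,x^t_{ij}+g\sum_{t,i,j}z^t_{ij}\\
\text{subject to }\ &\sum_{i}x^t_{ij}=1,\qquad 0\le x^t_{ij}\le y^t_i,\qquad z^t_{ij}\ge x^t_{ij}-x^{t+1}_{ij},\qquad z^t_{ij}\ge0 .
\end{align*}
Every solution of the problem gives a $0/1$ solution of the LP with the same cost. Since $\sum_i(x^t_{ij}-x^{t+1}_{ij})=0$, the positive and negative parts of these differences have equal sums, so
\begin{equation}\label{eq:z}
\sum_{i,j}|x^t_{ij}-x^{t+1}_{ij}|\le2\sum_{i,j}z^t_{ij}.
\end{equation}

\subsection{Random Tickets}\label{sec:tickets}

A \emph{ticket} is a triple $\omega=(i,u,\pi)$ consisting of a facility $i\in F$, a threshold $u\in(0,1]$, and a linear order $\pi$ of $C$. In a \emph{random} ticket the three entries are uniform and independent.

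Fix a feasible LP solution and a time step $t$, and omit $t$ from the notation. The ticket $(i,u,\pi)$ \emph{calls} the clients in
\[
N(i,u)=\{j\in C: x_{ij}\ge u\}.
\]
If this set is nonempty, its first member under $\pi$ is the \emph{leader} of the ticket.

Let $\omega_1,\omega_2,\dots$ be independent random tickets, where $\omega_r$ is drawn in \emph{round} $r$. Let $\tau_j$ be the first round that calls client $j$, and let $i_j$ and $\ell_j$ be the facility and the leader of the ticket $\omega_{\tau_j}$.

\begin{lemma}\label{lem:basic}
Each round calls a given client $j$ with probability $1/m$, so $\E[\tau_j]=m$. Moreover, for all $i\in F$ and $k\in C$,
\[
\Pr[i_k=i]=x_{ik}\qquad\text{and}\qquad\sum_{j\in C}\Pr[i_j=i,\ \ell_j=k]=x_{ik}.
\]
\end{lemma}
\begin{proof}
A random ticket has facility $i$ and calls $j$ with probability $x_{ij}/m$, and these numbers sum over $i$ to $1/m$. The ticket $\omega_{\tau_j}$ is distributed as a random ticket conditioned on calling $j$. Hence $\Pr[i_j=i]=x_{ij}$, and
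\[
\Pr[i_j=i,\ \ell_j=k]=\int_0^{\min(x_{ij},x_{ik})}\frac{du}{|N(i,u)|}.
\]
The integral is symmetric in $j$ and $k$. Its sum over $j$ is therefore $\sum_j\Pr[i_k=i,\ \ell_k=j]=x_{ik}$.
\end{proof}

\section{Description of Algorithm}

The algorithm computes an optimal LP solution $(x,y,z)$ and rounds it as follows.

\begin{description}
\item[Random choice:] Draw one sequence of tickets $\omega_1,\omega_2,\dots$, to be used for all time steps. Stop once every client has been called at every time step.

\item[Opening and connecting:] For each time step $t$, compute $\tau_j,i_j,\ell_j$ from $x^t$, and treat the clients $j$ in nondecreasing order of $\tau_j$.
\begin{itemize}
\item If $\tau_j\le\tau_{\ell_j}+2m$, open $i_j$ and set $\phi_t(j)=i_j$.
\item Otherwise, set $\phi_t(j)=\phi_t(\ell_j)$. We say that $j$ \emph{follows} $\ell_j$.
\end{itemize}
\end{description}

A follower is treated after its leader. By induction, every client $j$ is thus assigned to an open facility, and \emph{$\phi_t(j)$ is determined by the tickets up to round $\tau_j$}.

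By Lemma~\ref{lem:basic}, the expected number of rounds is at most $m|C|T$. The running time can also be made polynomial in the worst case. At most $|C|T$ rounds call some pair $(j,t)$ for the first time, and the other rounds only advance the counter. We can jump directly to the next round of the first kind: the gap is geometric, and the ticket is uniform subject to $u\le x^t_{ij}$ for some pair $(j,t)$ that is still uncalled.

\section{Analysis}

We compare each of the three costs with its own term in the LP objective.

\begin{lemma}\label{lem:three}
For every time step $t$ (with $t<T$ in the last line),
\begin{align}
\Pr[i\in A_t]&\le3y^t_i\qquad\text{for all }i\in F,\label{eq:open}\\
\E\Bigl[\sum_jd_t(\phi_t(j),j)\Bigr]&\le\frac73\sum_{i,j}d_t(i,j)\,x^t_{ij},\label{eq:conn}\\
\E\bigl[|\{j:\phi_t(j)\ne\phi_{t+1}(j)\}|\bigr]&\le\frac{14}3\sum_{i,j}z^t_{ij}.\label{eq:switch}
\end{align}
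\end{lemma}

Multiply~\eqref{eq:open} by $f_i$ and~\eqref{eq:switch} by $g$, and add everything up. The expected cost is at most $14/3$ times the LP optimum, which gives our main result.\footnote{As in~\cite{ANS}, the proof is unchanged if the opening costs depend on $t$.}

\begin{theorem}\label{thm:main}
The dynamic facility location problem has a randomized polynomial-time $14/3$-approximation algorithm, and in particular a $14$-approximation algorithm.
\end{theorem}

The next three subsections prove~\eqref{eq:open}, \eqref{eq:conn}, and~\eqref{eq:switch}. We fix $t$ and again omit it.

\subsection{Bounding the opening cost}

Let $a_k$ be the probability that a random ticket has facility $i$ and leader $k$. A ticket with facility $i$ calls nobody unless $u\le y_i$, so $\sum_ka_k\le y_i/m$.

If $i$ is opened, then some round $r$ has facility $i$ and a leader $k$ with $\tau_k+2m\ge r$. For fixed $r$ and $k$, this inequality says that no round before $r-2m$ calls $k$, so it is independent of $\omega_r$. A union bound gives
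\[
\Pr[i\text{ is opened}]\le\sum_ka_k\sum_{r\ge1}\Pr[\tau_k+2m\ge r]=\sum_ka_k\,\E[\tau_k+2m]=3m\sum_ka_k\le3y_i ,
\]
which is~\eqref{eq:open}.

\subsection{Bounding the connection cost}

The following lemma is the purpose of the grace period. Recall that a random round $\sigma$ is a \emph{stopping time} if, for every $s$, the first $s$ tickets determine whether $\sigma=s$.

\begin{lemma}\label{lem:followers}
Let $k\in C$, let $\sigma$ be an almost surely finite stopping time, and let $W\ge0$ be determined by the tickets up to round $\sigma$. Then
\[
\E\bigl[W\cdot|\{j:\ell_j=k,\ \tau_j>\sigma+2m\}|\bigr]\le\tfrac17\,\E[W].
\]
\end{lemma}
\begin{proof}
Condition on $\sigma$ and $\omega_1,\dots,\omega_\sigma$. This fixes $W$, and the later tickets remain independent random tickets. For $\tau_j>\sigma+2m$ to hold, the next $2m$ rounds must all miss $j$, which has probability $(1-1/m)^{2m}\le e^{-2}<1/7$. Given that $\tau_j>\sigma+2m$, the first ticket to call $j$ is still a random ticket conditioned on calling $j$. So for every event $S$ concerning a single ticket,
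\begin{equation}\label{eq:late}
\Pr[\tau_j>\sigma+2m,\ \omega_{\tau_j}\in S\mid\sigma,\omega_1,\dots,\omega_\sigma]\le\tfrac17\Pr[\omega_{\tau_j}\in S].
\end{equation}
Take $S$ to be the event that the leader is $k$, and sum over $j$. The right-hand sides add up to $1/7$, because $\sum_j\Pr[\ell_j=k]=\sum_ix_{ik}=1$ by Lemma~\ref{lem:basic}. Now multiply by $W$ and take expectations.
\end{proof}

Let $D_j=d(\phi(j),j)$. By the triangle inequality,
\[
D_j\le d(i_j,j)+d(i_j,\ell_j)+\one\{j\text{ follows }\ell_j\}\,D_{\ell_j}.
\]
Sum over $j$ and take expectations. By Lemma~\ref{lem:basic}, each of the first two terms contributes exactly $\sum_{i,j}d(i,j)x_{ij}$. The third term sums to $\sum_kD_k\cdot|\{j:\ell_j=k,\ \tau_j>\tau_k+2m\}|$, and for each $k$ we apply Lemma~\ref{lem:followers} with $\sigma=\tau_k$ and $W=D_k$. Thus
\[
\E\Bigl[\sum_jD_j\Bigr]\le2\sum_{i,j}d(i,j)\,x_{ij}+\frac17\,\E\Bigl[\sum_kD_k\Bigr].
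\]
The $D_j$ are bounded, so we may rearrange, and~\eqref{eq:conn} follows.

\subsection{Bounding the switching cost}\label{sec:switch}

Primes refer to time step $t+1$. Let $\Delta=\sum_{i,j}|x_{ij}-x'_{ij}|$, and for a ticket $(i,u,\pi)$ abbreviate $N=N(i,u)$ and $N'=N'(i,u)$. A client $j$ lies in the symmetric difference $N\sd N'$ for an interval of thresholds of length $|x_{ij}-x'_{ij}|$, so
\begin{equation}\label{eq:delta}
\sum_i\int_0^1|N\sd N'|\,du=\Delta .
\end{equation}

Call $j$ \emph{unstable} if $\tau_j\ne\tau'_j$ or $\phi(j)\ne\phi'(j)$. It suffices to bound the expected number $U$ of unstable clients. Let $\sigma_j=\min(\tau_j,\tau'_j)$, which is a stopping time. The tickets up to round $\sigma_j$ determine whether $j$ is unstable: they show whether $\tau_j=\tau'_j$, and if so they determine both $\phi(j)$ and $\phi'(j)$.

\begin{claim}\label{cl:cases}
Every unstable client $j$ satisfies at least one of the following:
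\begin{enumerate}
\item[(a)] $\tau_j\ne\tau'_j$;
\item[(b)] $\tau_j=\tau'_j$ and $\ell_j\ne\ell'_j$;
\item[(c)] the leader $k=\ell_j$ is unstable and $\tau_j>\sigma_k+2m$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that all three fail. Then $j$ has the same round, the same facility $i_j$, and the same leader $k$ at both time steps. If $\tau_j\le\sigma_k+2m$, then $j$ connects to $i_j$ both times. Otherwise $k$ is stable. Since $\tau_k=\tau'_k=\sigma_k$, client $j$ follows $k$ both times, and $\phi(j)=\phi(k)=\phi'(k)=\phi'(j)$. In either case $j$ is stable.
\end{proof}

We count the clients of each type. The ticket of round $\sigma_j$ is a random ticket conditioned on $j\in N\cup N'$, an event of probability at least $1/m$. So it lies in any given set of tickets with at most $m$ times the probability that a random ticket does.

In case~(a) this ticket has $j\in N\sd N'$. By~\eqref{eq:delta}, the expected number of clients of type~(a) is at most $\Delta$.

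In case~(b) it has $j\in N\cap N'$, and the first member of $N\cup N'$ under $\pi$ lies in $N\sd N'$, since otherwise that member would be the leader at both time steps. The expected number of clients of type~(b) is therefore at most
\begin{equation}\label{eq:b}
\sum_i\int_0^1|N\cap N'|\cdot\frac{|N\sd N'|}{|N\cup N'|}\,du\le\Delta ,
\end{equation}
where $0/0$ is read as $0$.

For case~(c), apply Lemma~\ref{lem:followers} to each $k$, with $\sigma=\sigma_k$ and $W=\one\{k\text{ is unstable}\}$. The expected number of clients of type~(c) is at most $U/7$.

Altogether $U\le2\Delta+U/7$. By~\eqref{eq:z}, we get $U\le\frac73\Delta\le\frac{14}3\sum_{i,j}z_{ij}$. This proves~\eqref{eq:switch} and completes the proof of Lemma~\ref{lem:three} and Theorem~\ref{thm:main}.

\appendix

\section{Improving the ratio to 3}\label{ap:three}

The factors in~\eqref{eq:open} and~\eqref{eq:conn} are already at most $3$. We show that the factor in~\eqref{eq:switch} can be replaced by $3$, so that the algorithm, without any change, is a $3$-approximation.

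We keep the notation of Section~\ref{sec:switch}. An unstable client $j$ of type~(b) must be a follower at one of the two time steps, since otherwise it connects to $i_j$ at both. Let $S_{jk}$ be the set of tickets that call $j$ at both time steps and have leader $k$ at time $t$ but not at time $t+1$. If $j$ is of type~(b) and follows $k$ at time $t$, then $\tau_j>\tau_k+2m$ and $\omega_{\tau_j}\in S_{jk}$. By~\eqref{eq:late} with $\sigma=\tau_k$, this has probability at most
\[
\tfrac17\Pr[\omega_{\tau_j}\in S_{jk}]=\tfrac m7\Pr[\omega_1\in S_{jk}].
\]
Summed over $j$ and $k$, these bounds give at most $1/7$ of the left-hand side of~\eqref{eq:b}, and hence at most $\Delta/7$. The same holds with the two time steps exchanged. Claim~\ref{cl:cases} now yields $U\le\Delta+2\Delta/7+U/7$, and so $U\le\frac32\Delta\le3\sum_{i,j}z_{ij}$.

\end{document}
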